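\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CDc}{CD}
\DeclareMathOperator{\MCP}{MCP}
\DeclareMathOperator{\Iso}{Iso}

\title{Locally homogeneous length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local structure of all locally compact, locally homogeneous length spaces. Such a space is an analytic sub-Finsler manifold if it is finite dimensional or locally contractible, and in general it is locally an inverse limit of such manifolds. This answers a question of Lebedeva and Nepechiy. In particular, an $\RCD(K,N)$ space whose distance is locally homogeneous is an analytic Riemannian manifold, with no homogeneity assumption on the measure.
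\end{abstract}

\section{Introduction}
\subsection{Results}
Our point of departure is a theorem of Honda and Nepechiy.

\begin{theorem}[\cite{HN}]\label{thm:HN}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space, $N<\infty$, on which the measure preserving local isometries act transitively. Then $(X,\dist)$ is a smooth Riemannian manifold and $\meas$ is a constant multiple of its volume.
\end{theorem}

Its proof builds on the work of Lebedeva and Nepechiy \cite{LN} on $C^0$-Riemannian manifolds; see also \cite{P}. For \emph{globally} homogeneous spaces no curvature or regularity hypothesis is needed: Berestovskii showed that a locally compact homogeneous length space is an inverse limit of homogeneous sub-Finsler manifolds (see \cite{B1} and the survey \cite{B2}). The introduction of \cite{LN} asks for a similar description of all \emph{locally} homogeneous, locally compact length spaces, with no regularity assumed on the metric or the topology, and regards this as a metric version of the Bing--Borsuk conjecture.

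We give such a description. A metric space is \emph{locally homogeneous} if for any two points $x,y$ there are $r>0$ and an isometry of $B_r(x)$ onto $B_r(y)$ sending $x$ to $y$. No lower bound on $r$ is assumed.

\begin{theorem}[Finite dimensional spaces are smooth]\label{thm:main}
Let $(X,\dist)$ be a connected, locally connected, locally compact, locally homogeneous metric space. The following are equivalent.
\begin{enumerate}
\item $X$ has finite topological dimension.
\item $X$ is locally contractible.
\item $X$ has the structure of a real analytic manifold in which every isometry between open subsets is analytic.
\end{enumerate}
If these conditions hold and $X$ is a length space, then $(X,\dist)$ is a locally homogeneous sub-Finsler manifold (Definition \ref{def:sf}).
\end{theorem}

Length spaces are automatically connected and locally connected. Without a hypothesis on the dimension we obtain the following.

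\begin{theorem}[Structure in arbitrary dimension]\label{thm:general}
Let $(X,\dist)$ be a locally connected, locally compact, locally homogeneous metric space and let $p\in X$. There are a connected open neighborhood $\Omega$ of $p$, a compact group $C$ of isometries of $\Omega$, and a local Lie group $L$ acting near the orbit $Cp$ by distance preserving maps that commute with $C$, with the following properties.
\begin{enumerate}
\item For some open ball $V$ in a linear subspace of the Lie algebra of $L$, the map $(v,z)\mapsto\exp(v)z$ is a homeomorphism $V\times Cp\to\Omega$.
\item There are closed normal subgroups $C_1\supset C_2\supset\cdots$ of $C$ such that the metric quotients $(\Omega_k,\dist_k)=\Omega/C_k$ are locally homogeneous analytic manifolds. The space $\Omega$ is the inverse limit of the submetries $\Omega_{k+1}\to\Omega_k$, and $\dist_k(C_kx,C_ky)\to\dist(x,y)$ uniformly.
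\item If $X$ is a length space, each $\Omega_k$ is locally isometric to a locally homogeneous sub-Finsler manifold.
\end{enumerate}
\end{theorem}

Conversely, a connected space with property (1) at every point is locally homogeneous, so this is a characterization. Under synthetic Ricci curvature bounds we obtain the following strengthening of Theorem \ref{thm:HN}.

\begin{corollary}\label{cor:curv}
Let $K\in\mathbb R$ and $N\in[1,\infty)$, and let $(X,\dist,\meas)$ be a metric measure space such that the metric space $(X,\dist)$ is locally homogeneous.
\begin{enumerate}
\item If $(X,\dist,\meas)$ satisfies $\MCP(K,N)$, then $(X,\dist)$ is a locally homogeneous sub-Finsler manifold.
\item If it satisfies $\CDc(K,N)$, then $(X,\dist)$ is a locally homogeneous Finsler manifold.
\item If it satisfies $\RCD(K,N)$, then $(X,\dist)$ is an analytic Riemannian manifold.
\end{enumerate}
\end{corollary}

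Part (2), and nothing else in the paper, relies on the recent preprint \cite{MR}.

\begin{remark}
The three conclusions of Corollary \ref{cor:curv} are distinct: the Heisenberg group satisfies $\MCP(0,5)$ \cite{J}, and every $n$-dimensional normed space satisfies $\CDc(0,n)$. In (3) the measure need not be a multiple of the volume, as a round sphere with a smooth weight shows. The $\ell^2$-product of circles of lengths $2^{-j}$ is a compact homogeneous $\RCD(0,\infty)$ space, so $N=\infty$ cannot be allowed and inverse limits do occur. Homogeneous real trees and solenoids show that neither local compactness nor local connectedness can be dropped from Theorem \ref{thm:main}.
\end{remark}

\subsection{How the main results are proved}
\subsubsection{A local group of isometries}
Composing local isometries shrinks their domains, so it is not clear that they form a local group. In \cite{LN,HN} this is overcome by first showing that the isometries of a ball fixing its center form a Lie group. In \cite{LN} this comes from the Lipschitz Hilbert--Smith theorem, and in \cite{HN} from the regularity theory of $\RCD$ spaces. For us $X$ is not known to be a manifold, and these groups need not be Lie groups. Nevertheless the following holds.

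\begin{proposition}[Local isometries form a local group]\label{prop:group}
Let $X$ and $p$ be as in Theorem \ref{thm:general}. For every sufficiently small $R>0$ there are $\rho>0$ and an open set $W$ with $B_{4\rho}(p)\subset W\subset B_R(p)$ such that
\[
\G=\{f|_W \;:\; f\colon B_R(p)\to X\text{ is distance preserving},\ \dist(p,fp)<\rho\},
\]
with the uniform topology, is a locally compact local group whose product satisfies $(f\cdot f')(x)=f(f'(x))$ for $x\in B_{3\rho}(p)$. Elements of $\G$ are determined by their germs at $p$, and the map $f\mapsto fp$ sends neighborhoods of the identity to neighborhoods of $p$.
\end{proposition}

To prove it we show that all groups of local isometries with small displacement, taken together, generate an invariant equivalence relation with small classes. This is a version for local isometries of the subgroup trapping argument of Gleason and Yamabe \cite{Gl,Y}, as presented in \cite{T}. Modulo this relation the isotropy groups are Lie groups. Thus the descending chain argument and the continuation along paths from \cite{LN} become available, up to an error $\epsilon$. The resulting domains do not depend on $\epsilon$, so we can let $\epsilon\to0$. Local groups were attached to equicontinuous pseudogroups in \cite{AC}, but there compact generation and a unique continuation property are hypotheses.

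\subsubsection{Identifying the distance}
Given Proposition \ref{prop:group}, we follow the known route for global homogeneous spaces. The structure theory of locally compact groups gives a local product decomposition, much as in \cite{HK}. The sub-Finsler structure is then found by a local version of Berestovskii's argument \cite{B1}, which we include because $X$ need not be locally isometric to a globally homogeneous space.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes notation and states the results that we quote. Small groups are treated in Section \ref{sec:small}, and Proposition \ref{prop:group} is proved in Section \ref{sec:group}. Section \ref{sec:prod} provides the product decomposition and the analytic structure, and Section \ref{sec:sf} the sub-Finsler structure. The two theorems are completed in Section \ref{sec:thm} and the corollary in Section \ref{sec:cor}.

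\section{Preliminaries}\label{sec:pre}
\subsection{Local homogeneity}
We write $B_r(S)=\{x:\dist(x,S)<r\}$ and $\bar B_r(S)=\{x:\dist(x,S)\le r\}$. Subsets carry the restricted distance. Let $X$ be locally compact and locally homogeneous, and fix $p\in X$ and a non-principal ultrafilter $\omega$ on $\mathbb N$. The first lemma is the Baire category argument of \cite{LN}.

\begin{lemma}\label{lem:baire}
After multiplying $\dist$ by any sufficiently large constant, $\bar B_{100}(p)$ is compact, and for all $x,y\in B_{50}(p)$ there is an isometry of $B_{50}(x)$ onto $B_{50}(y)$ sending $x$ to $y$.
\end{lemma}
\begin{proof}
Choose $a>0$ with $\bar B_{3a}(p)$ compact. For $j\ge1$ let $E_j$ be the set of $x\in B_a(p)$ such that $(B_{a/j}(x),x)$ is isometric to $(B_{a/j}(p),p)$. These sets cover $B_a(p)$, and they are closed in it by the Arzel\`a--Ascoli theorem. Hence some $E_j$ contains a ball $B_s(q)$, with $s<a/(2j)$. A pointed isometry $B_{a/j}(q)\to B_{a/j}(p)$ now shows that $(B_s(x),x)$ is isometric to $(B_s(p),p)$ for all $x\in B_s(p)$. The same then holds for every smaller $s$.
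\end{proof}

We use this normalization until the end of Section \ref{sec:group}. A \emph{motion} of an open set $A\subset X$ is a distance preserving map $A\to X$. Two facts will be used without further comment.
\begin{itemize}
\item If $f$ is a motion of $B_r(x)$, where $r\le50$ and $x,fx\in B_{50}(p)$, then $f(B_r(x))=B_r(fx)$. This follows from Lemma \ref{lem:baire}, since a distance preserving self-map of a compact metric space is onto.
\item The motions of an open subset of $B_{100}(p)$ with values in $\bar B_{100}(p)$ form a compact set in the uniform topology.
\end{itemize}
In particular, for compact $S\subset B_1(p)$ and $r\le20$, the motions $f$ of $B_r(S)$ with $f(S)=S$ form a compact group $G_r(S)$. We put $G_r=G_r(\{p\})$.

\begin{lemma}\label{lem:measure}
There is a Borel measure $\mu$ on $B_1(p)$, of total mass at most $1$, which is positive on non-empty open sets and is preserved by every isometry between open subsets of $B_1(p)$.
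\end{lemma}
\begin{proof}
This is the classical construction of Haar measure. For compact $A\subset\bar B_1(p)$ let $n_i(A)$ be the least number of sets of diameter at most $1/i$ that cover $A$, and put $\lambda(A)=\lim_\omega n_i(A)/n_i(\bar B_1(p))$. Then $\lambda$ is monotone, subadditive, additive on disjoint compact sets, and depends only on the isometry class of $A$. If $A$ contains a ball, then finitely many isometric copies of compact subsets of $A$ cover $\bar B_1(p)$, so $\lambda(A)>0$. The formula $\mu(U)=\sup\{\lambda(A):A\subset U\text{ compact}\}$, for open $U\subset B_1(p)$, defines the required measure \cite[\S53]{Hal}.
\end{proof}

\subsection{Compact groups and local groups}
By the Peter--Weyl theorem, every identity neighborhood of a compact group $J$ contains a closed normal subgroup $M$ such that $J/M$ is a Lie group. Counting dimensions and components in $J/M$ gives the \emph{descending chain condition}: every decreasing sequence of closed subgroups of $J$ that contain $M$ is eventually constant.

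A \emph{local group} is a Hausdorff space $\G$ with an identity $1$, a continuous inversion, and a continuous product defined on an open subset of $\G\times\G$ containing all pairs $(1,g)$, $(g,1)$, $(g,g^{-1})$, such that the group laws hold whenever both sides are defined. Combining \cite[Theorem 1.1]{DG} with the Gleason--Yamabe--Iwasawa splitting theorem in the form \cite[Theorem C]{HK} gives the following.

\begin{theorem}\label{thm:split}
Let $\G$ be a locally compact local group. There are a compact subgroup $C\subset\G$, an identity neighborhood $L$ in a Lie group, and a continuous, open, locally injective local homomorphism $\phi\colon C\times L\to\G$ with $\phi(c,1)=c$.
\end{theorem}

\begin{theorem}[{\cite[Section 6.3]{MZ}, \cite[Theorem A]{HK}}]\label{thm:MZ}
Let a compact group $C$ act continuously, effectively and transitively on a compact, connected, locally connected metric space $Z$. If $Z$ is finite dimensional or locally contractible, then $C$ is a Lie group.
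\end{theorem}

We also recall the usual \emph{coset chart}. Let a local Lie group act continuously near a point $o$ of a metric space, and suppose that $g\mapsto go$ sends identity neighborhoods to neighborhoods of $o$. By Cartan's theorem the stabilizer of $o$ agrees near $1$ with $\exp\mathfrak h$ for a subalgebra $\mathfrak h$. Let $\mathfrak p$ be a linear complement of $\mathfrak h$. As $(v,w)\mapsto\exp(v)\exp(w)$ is an analytic chart near $0\in\mathfrak p\times\mathfrak h$, the map $\kappa(v)=\exp(v)o$ is a homeomorphism from a neighborhood of $0\in\mathfrak p$ onto a neighborhood of $o$. In this chart the action is analytic and the orbit map is a submersion.

\subsection{Sub-Finsler manifolds and curvature-dimension conditions}\label{sec:precd}
\begin{definition}\label{def:sf}
A \emph{locally homogeneous sub-Finsler manifold} is a connected analytic manifold with an analytic bracket generating subbundle $\Delta$ of the tangent bundle and a continuous field of norms $F$ on $\Delta$, such that the local analytic diffeomorphisms preserving $(\Delta,F)$ act transitively. It carries the distance $\dist_F$ obtained by minimizing $\int F(\gamma')$ over absolutely continuous curves tangent to $\Delta$. It is \emph{Finsler} if $\Delta$ is the whole tangent bundle. The norms need not be smooth or strictly convex.
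\end{definition}

By transitivity the iterated brackets of $\Delta$ span bundles of constant rank. Hence Mitchell's theorem applies, in the form \cite[Theorem 1.5]{ALN}: the tangent cone at $p$ is unique, and it is a sub-Finsler Carnot group with first layer $(\Delta_p,F)$. This group is abelian exactly when the manifold is Finsler.

Metric measure spaces are complete and separable, with a measure of full support that is finite on bounded sets. For the conditions $\MCP$, $\CDc$ and $\RCD$ see \cite{O,S,V,HN}. For $N<\infty$ each of them implies that the space is proper and geodesic, has Hausdorff dimension at most $N$, and has a locally doubling measure. Measured tangent cones of a $\CDc(K,N)$ space exist, have full support and satisfy $\CDc(0,N)$. An $\RCD(K,N)$ space has a Euclidean tangent cone at almost every point \cite{MN}. Finally we need the following.

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{thm:MR}
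A non-abelian sub-Finsler Carnot group with a Haar measure does not satisfy $\CDc(K,N)$ for any $K\in\mathbb R$ and $N\in(1,\infty)$.
\end{theorem}

\section{Small groups of local isometries}\label{sec:small}
In this section $X$ is only assumed to be locally compact and locally homogeneous.

\begin{definition}
Let $0<\delta\le1/10$. A \emph{$\delta$-small group at $x$} is a compact group $H$ of isometries of an open set $D$, with $B_1(x)\subset D\subset B_2(x)$, such that $\dist(hy,y)\le\delta$ for all $h\in H$ and $y\in D$. A \emph{$\delta$-chain} is a sequence $x_0,\dots,x_m$ such that $x_{j+1}\in H_jx_j$ for some $\delta$-small group $H_j$ at $x_j$.
\end{definition}

\begin{proposition}[Trapping]\label{prop:trap}
For every $\epsilon\in(0,1/10]$ there is $\delta>0$ such that every $\delta$-chain starting at a point $x\in B_{45}(p)$ stays in $\bar B_\epsilon(x)$.
\end{proposition}

\subsection{A convolution estimate}
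Given $\delta$, let $Q$ be the set of restrictions to $B_{3/4}(p)$ of all elements of all $\delta$-small groups at points of $B_{1/4}(p)$. It contains the identity. Define
\[
A_0=\{p\},\qquad A_{n+1}=A_n\cup\{hx: h\in Q,\ x\in A_n\cap B_{3/4}(p)\}.
\]
Then $A_{n+1}\subset\bar B_\delta(A_n)$. If $A_n\subset\bar B_{1/10}(p)$, then every composition of at most $n$ elements of $Q$ is defined on $B_{1/2}(p)$, because each partial composition maps this ball into $B_{3/5}(p)$. In that case $A_n$ is the set of images of $p$ under these compositions.

\begin{lemma}\label{lem:double}
For every $\eta\in(0,1/10]$ there is $\delta_0>0$ such that, for all $\delta\le\delta_0$ and all $n$,
\[
A_n\subset\bar B_{1/10}(p)\quad\Longrightarrow\quad A_{2n}\subset B_\eta(A_n).
\]
\end{lemma}
\begin{proof}
We may assume $n\ge1$. Put $\chi(s)=\max\{0,1-2s/\eta\}$ and
\[
\varphi(y)=\max_{0\le j\le n}\Big(1-\frac jn\Big)\chi(\dist(y,A_j)),\qquad
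\psi(x)=\int\chi(\dist(x,y))\,\varphi(y)\di\mu(y),
\]
where $\mu$ is given by Lemma \ref{lem:measure}. Then
\begin{equation}\label{eq:psi}
\{\psi>0\}\subset B_\eta(A_n)\subset B_{1/4}(p),\qquad \psi(p)\ge c:=\int\chi(\dist(p,y))^2\di\mu(y)>0,
\end{equation}
and $c$ does not depend on $\delta$ or $n$.

Let $H$ be a $\delta$-small group at a point of $B_{1/4}(p)$ and let $h\in H$. For $y\in B_{3/4}(p)$ and $j<n$ we have $\dist(hy,A_{j+1})\le\dist(y,A_j)$, so $\varphi(hy)\ge\varphi(y)-1/n$. Using this also for $h^{-1}$ we get $|\varphi(hy)-\varphi(y)|\le1/n$ on $B_{1/2}(p)$. Hence the average $\varphi_H(y)=\int_H\varphi(gy)\di g$, taken with the Haar probability measure of $H$, satisfies $|\varphi-\varphi_H|\le1/n$ on $B_{1/2}(p)$.

Let $x\in B_{1/4}(p)$. The functions $\chi(\dist(x,\cdot))$ and $\chi(\dist(hx,\cdot))$ are supported in $B_{1/2}(p)$. Since $h$ preserves $\mu$ and $\varphi_H$, they have the same integral against $\varphi_H\mu$. Therefore
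\begin{equation}\label{eq:gain}
|\psi(hx)-\psi(x)|=\Big|\int\big[\chi(\dist(hx,y))-\chi(\dist(x,y))\big](\varphi-\varphi_H)(y)\di\mu(y)\Big|\le\frac{2\delta}{\eta n}.
\end{equation}
Take $\delta_0<c\eta/4$. By \eqref{eq:psi}, \eqref{eq:gain} and induction on $j\le2n$ we have $\psi\ge c-2\delta j/(\eta n)>0$ on $A_j$. The case $j=2n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
A chain that leaves $\bar B_\epsilon(x)$ can be stopped at its first exit and transported to $p$ by Lemma \ref{lem:baire}. So if the assertion fails, there are $\delta_i\to0$ such that the corresponding sets $A_n^i$ leave $\bar B_\epsilon(p)$ for large $n$. Let $n_i$ be the largest $n$ with $A^i_n\subset\bar B_\epsilon(p)$.

For a sequence $\nu=(\nu_i)$ with $0\le\nu_i\le n_i$, let $E(\nu)$ be the set of motions of $B_{1/2}(p)$ of the form $\lim_\omega w_i$, where $w_i$ is a composition of at most $\nu_i$ elements of the set $Q$ belonging to $\delta_i$. The set
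\[
S(\nu):=E(\nu)p=\{x:\lim\nolimits_\omega\dist(x,A^i_{\nu_i})=0\}
\]
is compact. By Lemma \ref{lem:double} every element of $E(\nu)$ maps $S(\nu)$ into itself, and hence onto itself.

Put $S=S((n_i))$. By the maximality of $n_i$ it contains a point at distance $\epsilon$ from $p$. Choose a closed normal subgroup $M$ of the compact group $\Iso(S)$, with Lie quotient, such that $Mp\subset\bar B_{\epsilon/2}(p)$. For $0<t<\epsilon/2$ let $\nu^t_i$ be the largest $n\le n_i$ with $A^i_n\subset\bar B_t(Mp)$. Then $\nu^t_i<n_i$ for $\omega$-almost all $i$, and so
\[
\max_{x\in S(\nu^t)}\dist(x,Mp)=t.
\]
Let $H_t$ be the closed subgroup of $\Iso(S)$ generated by the restrictions of the elements of $E(\nu^t)\subset E((n_i))$. These groups increase with $t$, and $H_tp=S(\nu^t)$. Consequently
\[
\max_{g\in MH_t}\dist(gp,Mp)=t.
\]
Thus the closed subgroups $MH_t$ decrease strictly as $t$ decreases. This contradicts the descending chain condition.
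\end{proof}

\subsection{The equivalence relation}\label{sec:rel}
Fix $\epsilon$ and $\delta$ as in Proposition \ref{prop:trap}. For $x\in B_{45}(p)$ let $O(x)\subset\bar B_\epsilon(x)$ be the closure of the set of endpoints of $\delta$-chains starting at $x$. Write $x\sim y$ if $y\in O(x)$.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item If $f$ is a motion of $B_3(x)$ and $x,fx\in B_{45}(p)$, then $f(O(x))=O(fx)$.
\item On $B_{40}(p)$ the relation $\sim$ is a closed equivalence relation.
\item Let $J$ be one of the groups $G_r(S)$, with $p\in S$ and $r\ge2$. Then $J$ has a closed normal subgroup $M$ with Lie quotient such that $mx\sim x$ for all $m\in M$ and $x\in B_1(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The groups occurring in a $\delta$-chain from $x$ act on subsets of $B_3(x)$. Conjugating them by $f$ gives a $\delta$-chain from $fx$. The same applies to $f^{-1}$.

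(2) A $\delta$-small group $H$ at $x$ is also a $\delta$-small group at each point of $Hx$. So chains can be reversed, and $O(y)=O(x)$ whenever $y$ is the endpoint of a chain from $x$. Next, if $x_i\to x$, then $O(x_i)\to O(x)$ in the Hausdorff distance. Indeed, take motions $u_i$ of $B_3(x)$ with $u_ix=x_i$. By (1) we have $O(x_i)=u_i(O(x))$, and every subsequential limit of $(u_i)$ fixes $x$ and therefore preserves $O(x)$. This continuity shows that $O(y)=O(x)$ for all $y\in O(x)$, and that $\sim$ is closed.

(3) Choose $M$ so that it moves all points by at most $\delta$. Its restriction to the open set $M\cdot B_1(x)$ is a $\delta$-small group at $x$.
\end{proof}

\section{Proof of Proposition \ref{prop:group}}\label{sec:group}
For maps $v,w$ we say that $v\sim w$ \emph{on $A$} if $vx\sim wx$ for all $x\in A$. This implies $\dist(vx,wx)\le\epsilon$ on $A$. All points to which we apply $\sim$ lie in $B_{40}(p)$.

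\subsection{Small extensions}
In the next two lemmas $\epsilon$ and $\delta$ are fixed, and the constants $a,b$ depend on them.

\begin{lemma}\label{lem:unique}
For every $\sigma\in(0,1]$ there is $b\in(0,\sigma)$ with the following property. If $v,w$ are motions of $B_{10}(p)$ with $vp,wp\in B_{10}(p)$, and $v\sim w$ on $B_{\sigma-b}(p)$, then $v\sim w$ on $B_\sigma(p)$.
\end{lemma}
\begin{proof}
Let $J=G_6(O(p))$, and for $0<\tau\le1$ put $J_\tau=\{g\in J: g\sim\mathrm{id}\text{ on }B_\tau(p)\}$. By Lemma \ref{lem:rel} these are closed subgroups, and they contain a fixed closed normal subgroup of $J$ with Lie quotient. They decrease as $\tau$ increases. By the descending chain condition there is $b$ with
\[
J_{\sigma-b}=\bigcap_{\tau<\sigma}J_\tau=J_\sigma .
\]
Given $v$ and $w$, we have $\dist(vp,wp)\le\epsilon$, so $g=w^{-1}v$ is defined on $B_9(p)$. By Lemma \ref{lem:rel}(1), $g\sim\mathrm{id}$ on $B_{\sigma-b}(p)$. In particular $g(O(p))=O(gp)=O(p)$. Hence $g$ restricts to an element of $J_{\sigma-b}=J_\sigma$. Applying $w$ gives the claim.
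\end{proof}

\begin{lemma}\label{lem:extend}
There is $a\in(0,1)$ such that for every motion $v$ of $B_{20-a}(p)$ with $vp\in B_{10}(p)$ there is a motion $w$ of $B_{20}(p)$ with $w\sim v$ on $B_1(p)$.
\end{lemma}
\begin{proof}
Let $M\subset G_2$ be given by Lemma \ref{lem:rel}(3). For $2\le t\le20$ let $I_t$ be the closed subgroup of $G_2$ consisting of the products $gm$, where $m\in M$ and $g$ is the restriction of an element of $G_t$. By the descending chain condition, $I_t$ is constant on some interval $[20-a,20)$. Letting $t\to20$ and using the Arzel\`a--Ascoli theorem we see that $I_{20-a}=I_{20}$.

Choose a motion $u$ of $B_{20}(p)$ with $up=vp$. Then $u^{-1}v\in G_{20-a}$, so $u^{-1}v=gm$ on $B_2(p)$ with $g\in G_{20}$ and $m\in M$. Put $w=ug$. For $x\in B_1(p)$ we have $mx\sim x$, and hence $vx=w(mx)\sim wx$.
\end{proof}

\subsection{Exact extensions}
Now assume that $X$ is locally connected. Let $W$ be the connected component of $p$ in $B_1(p)$. It is open and does not depend on $\epsilon$. Since $W$ is connected, any point of $W$ is joined to $p$ by a finite sequence in $W$ with arbitrarily short steps.

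\begin{lemma}\label{lem:exact}
Let $f,f'$ be motions of $B_{20}(p)$ with $fp\in B_1(p)$.
\begin{enumerate}
\item If $f=f'$ near $p$, then $f=f'$ on $W$.
\item If $f'p\in W$, then there is a motion $w$ of $B_{20}(p)$ with $w=f\circ f'$ on $B_1(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $f=f'$ on $B_\sigma(p)$, with $\sigma\le1$, and let $x\in W$. Fix $\epsilon$ and take $b$ from Lemma \ref{lem:unique}. Choose $p=x_0,\dots,x_k=x$ in $W$ with $\dist(x_{j-1},x_j)<b$, and motions $u_j$ of $B_{20}(p)$ with $u_jp=x_j$. If $f\sim f'$ on $B_\sigma(x_{j-1})$, then $fu_j\sim f'u_j$ on $B_{\sigma-b}(p)$, and hence on $B_\sigma(p)$. This means that $f\sim f'$ on $B_\sigma(x_j)$. By induction $\dist(fx,f'x)\le\epsilon$, and $\epsilon$ was arbitrary.

(2) Fix $\epsilon$. Take $a$ from Lemma \ref{lem:extend}, and $b$ from Lemma \ref{lem:unique} with $\sigma=1$. Choose $p=x_0,\dots,x_k=f'p$ in $W$, with $k\ge1$ and steps shorter than $\min\{a,b\}$. Choose motions $u_j$ of $B_{20}(p)$ with $u_jp=x_j$, $u_0=\mathrm{id}$ and $u_k=f'$. We construct motions $w_j$ of $B_{20}(p)$ such that
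\begin{equation}\label{eq:ind}
w_j\sim fu_j\quad\text{on }B_1(p).
\end{equation}
Take $w_0=f$, and suppose that $w_{j-1}$ is given. The map $t=u_{j-1}^{-1}u_j$ is a motion of $B_{20-a}(p)$ that moves $p$ by less than $\min\{a,b\}$. So $w_{j-1}t$ is a motion of $B_{20-a}(p)$, and it sends $p$ into $B_4(p)$. Lemma \ref{lem:extend} gives a motion $w_j$ of $B_{20}(p)$ with $w_j\sim w_{j-1}t$ on $B_1(p)$. Since $t(B_{1-b}(p))\subset B_1(p)$, we obtain
\[
w_j\sim w_{j-1}t\sim fu_{j-1}t=fu_j\quad\text{on }B_{1-b}(p).
\]
Lemma \ref{lem:unique} now gives \eqref{eq:ind}.

Thus $w_k$ is a motion of $B_{20}(p)$ that is $\epsilon$-close to $f\circ f'$ on $B_1(p)$. A subsequential limit as $\epsilon\to0$ is the required motion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:group}]
By Lemma \ref{lem:baire} we may rescale so that $R=20$. Take $W$ as above and $\rho\in(0,1/4)$ with $B_{4\rho}(p)\subset W$. Let $\Gamma$ be defined like $\G$, but with $\dist(p,fp)\le\rho$. Then $\Gamma$ is compact and $\G$ is open in it, so $\G$ is locally compact. By Lemma \ref{lem:exact}(1), elements of $\Gamma$ are determined by their germs at $p$. In particular, restriction to $B_\rho(p)$ is a homeomorphism of $\Gamma$ onto its image.

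For $f,f'\in\G$ with $\dist(p,f(f'p))<\rho$, let $f\cdot f'$ be the element of $\G$ whose germ at $p$ is that of $f\circ f'$. By Lemma \ref{lem:exact}(2) it exists and agrees with $f\circ f'$ on $B_{3\rho}(p)$.

To construct inverses, let $f$ be a motion of $B_{20}(p)$ with $\dist(p,fp)<\rho$, and choose a motion $f'$ of $B_{20}(p)$ with $f'p=f^{-1}p$. Lemma \ref{lem:exact}(2) gives $w\in G_{20}$ with $w=f\circ f'$ on $B_1(p)$. Then $f'w^{-1}$ is a motion of $B_{20}(p)$ that equals $f^{-1}$ on $B_1(p)$. Its restriction to $W$ is the inverse of $f|_W$. The group laws hold because they hold for germs. Both operations are continuous because they are continuous after restriction to $B_\rho(p)$.

Finally, let $x_i\to p$ and choose motions $f_i$ of $B_{20}(p)$ with $f_ip=x_i$. Along a subsequence $f_i\to g\in G_{20}$. Then $f_ig^{-1}\to\mathrm{id}$ and $f_ig^{-1}p=x_i$. Hence the orbit map sends identity neighborhoods to neighborhoods of $p$.
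\end{proof}

\section{Product structure and analytic structure}\label{sec:prod}
Let $X$ and $p$ be as in Theorem \ref{thm:general}, and let $\G$ be given by Proposition \ref{prop:group}. Take $C$ and $L$ from Theorem \ref{thm:split}. They act through $\phi$, and their actions commute.

\begin{lemma}\label{lem:prod}
After replacing $C$ by an open subgroup, the orbit $Z=Cp$ is connected and locally connected, $C$ acts effectively on $Z$, and assertion (1) of Theorem \ref{thm:general} holds for a connected, $C$-invariant open set $\Omega$.
\end{lemma}
\begin{proof}
The group $C$ acts by isometries on $B_\rho(Z)\subset B_{2\rho}(p)$. Let $Y$ be the metric quotient and $o\in Y$ the image of $p$. Then $L$ acts near $o$. Since $\phi$ and the quotient map are open, Proposition \ref{prop:group} shows that the orbit map sends identity neighborhoods of $L$ to neighborhoods of $o$. So there is a coset chart $v\mapsto\exp(v)o$. Let $V$ be a small open ball about $0$ in its domain.

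The $C$-orbit lying over $\exp(v)o$ is $\exp(v)Z$. Hence $\Phi(v,z)=\exp(v)z$ is a continuous injection on the compact set $\overline V\times Z$, and it maps $V\times Z$ homeomorphically onto the preimage of the open set $\exp(V)o$. Moreover $c\,\Phi(v,z)=\Phi(v,cz)$ for $c\in C$.

As $X$ is locally connected, so is $Z$. Thus the component of $p$ in $Z$ is open, and its stabilizer is an open subgroup of $C$ acting transitively on it. Replace $Z$ and $C$ by these, and put $\Omega=\Phi(V\times Z)$. An element of $C$ that is trivial on $Z$ is trivial on $\Omega$, so it is the identity of $\G$.
\end{proof}

\begin{lemma}\label{lem:analytic}
Suppose that $X$ is finite dimensional or locally contractible. Then $\G$ is a local Lie group near $1$. Its coset chart at $p$ belongs to an analytic atlas of $X$ in which all isometries between open subsets are analytic.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:prod}, $Z$ is finite dimensional or locally contractible. So $C$ is a Lie group by Theorem \ref{thm:MZ}, and $\G$ is locally isomorphic to a Lie group. Let $\kappa$ be its coset chart at $p$.

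We claim that every local isometry $f$ fixing $p$ is analytic near $p$ in the chart $\kappa$. Apply Proposition \ref{prop:group} with a radius $R'$ so small that $B_{R'}(p)$ lies in $B_\rho(p)$ and in the domain of $f$. We obtain a second local group $\G'$, which contains $f$ and is again a local Lie group near $1$. Let $\kappa'$ be its coset chart. Conjugation by $f$ is a continuous local automorphism of $\G'$, so it is analytic near $1$. Since $f(gp)=(fgf^{-1})p$, the map $f$ is analytic in the chart $\kappa'$. Restriction is a continuous, hence analytic, local homomorphism $\G\to\G'$, so $\kappa'^{-1}\circ\kappa$ is analytic near $0$. This map is $\G$-equivariant and therefore has constant rank. Being a homeomorphism, it is an analytic diffeomorphism near $0$. The claim follows.

By composing with elements of $\G$ we deduce that every isometry between open subsets of a small neighborhood of $p$ is analytic in $\kappa$. Hence the compositions of $\kappa$ with local isometries form the required atlas.
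\end{proof}

\section{Sub-Finsler structure}\label{sec:sf}
\begin{proposition}\label{prop:sf}
If $X$ in Lemma \ref{lem:analytic} is a length space, then it is a locally homogeneous sub-Finsler manifold, and $(\Delta,F)$ is preserved by all local isometries.
\end{proposition}
\begin{proof}
For $v\in T_xX$ put
\[
F(v)=\inf\ \liminf_{i\to\infty}\frac{\dist(x,x_i)}{t_i}\in[0,\infty],
\]
where the infimum is over all sequences $t_i\to0^+$ and $x_i\to x$ with $(x_i-x)/t_i\to v$ in a chart. This function is independent of the chart, positively homogeneous, and invariant under local isometries. We identify $T_pX$ with $\mathfrak p$ by the coset chart $\kappa$.

\emph{Step 1: $F$ is a norm on a subbundle.} Let $x_i=\exp(t_iv_i)p$ with $v_i\to v$ in $\mathfrak p$. For small $t>0$ put $k_i=\lfloor t/t_i\rfloor$. The triangle inequality gives $\dist(p,\exp(k_it_iv_i)p)\le k_i\dist(p,x_i)$. In the limit,
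\begin{equation}\label{eq:F}
\dist(p,\exp(tv)p)\le tF(v)
\end{equation}
whenever $tv$ lies in a fixed small ball of $\mathfrak p$. It follows that $F(v)>0$ for $v\ne0$, and that $F(v)=\lim_{t\to0^+}\dist(p,\exp(tv)p)/t=F(-v)$. The curve $\exp(tv)\exp(tw)p$ has initial velocity $v+w$, so \eqref{eq:F} also gives $F(v+w)\le F(v)+F(w)$. Thus $\Delta_p=\{v\in T_pX:F(v)<\infty\}$ is a subspace on which $F$ is a norm. By invariance under the analytic action of $\G$, the set $\Delta=\{F<\infty\}$ is an analytic subbundle and $F$ is continuous on it.

\emph{Step 2: $\dist_F\le\dist$.} There is $c>0$ with $\dist(p,\kappa(v))\ge c|v|$ for small $v$, since otherwise $F$ would vanish on a unit vector. The maps $\exp(w)$, for small $w$, are uniformly Lipschitz in the chart. Hence $\kappa^{-1}$ is Lipschitz with respect to $\dist$ near $p$. So a curve $\gamma$ parametrized by $\dist$-arc length is locally Lipschitz in charts, and $F(\gamma')\le1$ wherever $\gamma'$ exists. Since $\dist$ is a length metric, $\dist_F\le\dist$.

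\emph{Step 3: $\dist\le\dist_F$.} Let $\gamma\colon[0,1]\to X$ be absolutely continuous and tangent to $\Delta$. We show that $\dist(\gamma(0),\gamma(1))\le\int F(\gamma')$. By subdividing and applying local isometries we may assume that $\gamma$ is short and starts at $p$. The left invariant distribution defined by $\mathfrak p$ is complementary to the fibers of the orbit map. So $\gamma(t)=g(t)p$, where $g(0)=1$ and $u=g^{-1}g'$ takes values in $\mathfrak p$. By invariance, $u\in\Delta_p$ and $F(u)=F(\gamma')$ almost everywhere. If $u$ is a step function, the desired inequality follows from \eqref{eq:F}. In general, approximate $u$ in $L^1$ by step functions with values in $\Delta_p$; the solutions of $g'=gu$ then converge uniformly.

\emph{Step 4: $\Delta$ is bracket generating.} The involutive distribution generated by $\Delta$ is invariant under local isometries, so it has constant rank. By the Frobenius theorem, small $\dist_F$-balls lie in its local leaves. As $\dist_F=\dist$, these balls are open, so the distribution is all of $TX$.
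\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:thm}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (1) and (2). The converse implications are Lemma \ref{lem:analytic}, and the last assertion is Proposition \ref{prop:sf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assertion (1) is Lemma \ref{lem:prod}. Since $C$ is metrizable, it has closed normal subgroups $C_1\supset C_2\supset\cdots$ with Lie quotients such that $C_k$ moves all points by at most $1/k$. Put
\[
\dist_k(C_kx,C_ky)=\min_{c\in C_k}\dist(x,cy).
\]
This differs from $\dist(x,y)$ by at most $1/k$. The projections $\Omega_{k+1}\to\Omega_k$ are quotient maps of isometric actions of compact groups, so they are submetries. A compatible sequence of orbits is a nested sequence of compact sets shrinking to a point. Hence $\Omega$ is the inverse limit.

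By (1), $\Omega_k$ is homeomorphic to $V\times(Z/C_k)$. This is a connected manifold, because $Z/C_k$ is a homogeneous space of the compact Lie group $C/C_k$. Each map $\exp(v)c$ sends $C_k$-orbits to $C_k$-orbits, so it induces an isometry between small balls about $C_kp$ and $C_k\exp(v)cp$. Thus $\Omega_k$ is locally homogeneous, and it is analytic by Theorem \ref{thm:main}. This proves (2).

If $X$ is a length space, then almost shortest curves between nearby points of $\Omega$ stay in $\Omega$. Projecting them shows that $\dist_k$ agrees locally with the length metric it induces. Theorem \ref{thm:main}, applied to that length metric, gives (3).
\end{proof}

\section{Proof of Corollary \ref{cor:curv}}\label{sec:cor}
Theorem \ref{thm:MR} concerns Haar measures, while we know nothing about $\meas$. The next lemma bridges this gap. The idea that a line forces the measure to be translation invariant comes from the splitting theorem \cite{Gi}. For sub-Riemannian manifolds, the failure of $\CDc(K,N)$ with arbitrary measures is due to Navarro and Pan \cite{NP}.

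\begin{lemma}\label{lem:haar}
Let $\mathbb G$ be a sub-Finsler Carnot group with a Radon measure $\mathfrak n$ of full support. If it satisfies $\CDc(0,N)$ for some $N\in(1,\infty)$, then $\mathfrak n$ is a Haar measure.
\end{lemma}
\begin{proof}
Let $\pi\colon\mathbb G\to V_1$ be the projection onto the first layer. Let $v$ be an exposed point of the unit ball of $V_1$. Thus there is a linear functional $\ell$ of norm one such that $v$ is the only point of the unit ball with $\ell(v)=1$. Put $\beta=\ell\circ\pi$ and $R_s(x)=x\exp(sv)$. Then $\beta$ is $1$-Lipschitz, $\beta\circ R_s=\beta+s$, and $\dist(x,R_sx)=|s|$.

Let $A$ be compact with $\mathfrak n(A)>0$ and let $T>0$. Put $\mu_0=\mathfrak n|_A/\mathfrak n(A)$ and $\mu_1=(R_T)_\sharp\mu_0$. Every optimal dynamical plan $\Pi$ from $\mu_0$ to $\mu_1$ satisfies
\[
T=\int\big(\beta(\gamma_1)-\beta(\gamma_0)\big)\di\Pi\le\int\dist(\gamma_0,\gamma_1)\di\Pi\le W_2(\mu_0,\mu_1)\le T.
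\]
So $\Pi$-almost every geodesic has speed $T$ and satisfies $(\beta\circ\gamma)'=T$. By the choice of $\ell$ it is the curve $\gamma_t=R_{tT}\gamma_0$. Hence $\mu_t=(R_{tT})_\sharp\mu_0$ is the only Wasserstein geodesic from $\mu_0$ to $\mu_1$.

Let $\mathcal S(\mu)=-\int\varrho^{1-1/N}\di\mathfrak n\le0$, where $\varrho$ is the density of the absolutely continuous part of $\mu$. As $\mathfrak n$ has full support, we can approximate $\mu_1$ by absolutely continuous probability measures with uniformly bounded supports. The condition $\CDc(0,N)$ provides geodesics $\mu^j_t$ from $\mu_0$ to these measures with $\mathcal S(\mu_t^j)\le(1-t)\mathcal S(\mu_0)$. By compactness and uniqueness they converge to $\mu_t$. Jensen's inequality and the lower semicontinuity of $\mathcal S$ give
\[
-\mathfrak n(R_{tT}A)^{1/N}\le\mathcal S(\mu_t)\le-(1-t)\,\mathfrak n(A)^{1/N}.
\]
Fixing $s=tT$ and letting $T\to\infty$, we get $\mathfrak n(R_sA)\ge\mathfrak n(A)$. The same holds for $-v$, so $\mathfrak n$ is invariant under every $R_s$. The exposed points span $V_1$ by Straszewicz's theorem, so their one-parameter subgroups generate $\mathbb G$. Thus $\mathfrak n$ is right invariant. As $\mathbb G$ is unimodular, $\mathfrak n$ is a Haar measure.
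\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
We may assume that $N>1$ and that $X$ is not a point. In all three cases $X$ is a locally compact length space of finite Hausdorff dimension, hence of finite topological dimension. By Theorem \ref{thm:main} it is a locally homogeneous sub-Finsler manifold, which proves (1). Let the Carnot group $\mathbb G$ be its tangent cone at $p$.

In case (2), a measured blow-up at $p$ gives a measure of full support on $\mathbb G$ satisfying $\CDc(0,N)$. By Lemma \ref{lem:haar} it is a Haar measure. So $\mathbb G$ is abelian by Theorem \ref{thm:MR}, that is, $\Delta=TX$.

In case (3), choose $p$ with a Euclidean tangent cone. The Hausdorff dimension of a non-abelian Carnot group exceeds its topological dimension, so $\mathbb G$ is the normed space $(T_pX,F)$, and this norm is Euclidean. By invariance, $F^2$ is a Riemannian metric on $X$. It is analytic because it is invariant under the analytic, locally transitive action of $\G$ and under all local isometries.
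\end{proof}

\begin{remark}
The statement about the measure in Theorem \ref{thm:HN} follows as well. On a Riemannian manifold, the limit of $\meas(B_r(x))/\mathrm{vol}(B_r(x))$ as $r\to0$ exists and is finite for $\mathrm{vol}$-almost every $x$. If the measure preserving local isometries act transitively, this limit has the same finite value $c$ at every point. Then $\meas=c\,\mathrm{vol}$ by the differentiation theorem for Radon measures.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} J. A. \'Alvarez L\'opez, A. Candel, \emph{Topological description of Riemannian foliations with dense leaves}, arXiv:1311.3491.
\bibitem{ALN} G. Antonelli, E. Le Donne, S. Nicolussi Golo, \emph{Lipschitz Carnot--Carath\'eodory structures and their limits}, arXiv:2111.06789.
\bibitem{B1} V. N. Berestovskii, \emph{Homogeneous manifolds with intrinsic metric I, II}, Siberian Math. J. 29 (1988) and 30 (1989).
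\bibitem{B2} V. N. Berestovskii, \emph{Locally compact homogeneous spaces with inner metric}, arXiv:1412.7893.
\bibitem{DG} L. van den Dries, I. Goldbring, \emph{Globalizing locally compact local groups}, J. Lie Theory 20 (2010); arXiv:1003.0963.
\bibitem{Gi} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
\bibitem{Gl} A. M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. 56 (1952).
\bibitem{Hal} P. R. Halmos, \emph{Measure Theory}, Van Nostrand, 1950.
\bibitem{HK} K. H. Hofmann, L. Kramer, \emph{Transitive actions of locally compact groups on locally contractible spaces}, J. Reine Angew. Math. 702 (2015); arXiv:1301.5114.
\bibitem{HN} S. Honda, A. Nepechiy, \emph{Locally homogeneous RCD spaces}, arXiv:2404.02390.
\bibitem{J} N. Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. (2009).
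\bibitem{LN} N. Lebedeva, A. Nepechiy, \emph{Locally homogeneous $C^0$-Riemannian manifolds}, arXiv:2007.11917.
\bibitem{MR} M. Magnabosco, T. Rossi, \emph{Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition}, arXiv:2612.07494.
\bibitem{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).
\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
\bibitem{NP} D. Navarro, J. Pan, \emph{Universal non-CD of sub-Riemannian manifolds}, arXiv:2507.00471.
\bibitem{O} S. Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. 82 (2007).
\bibitem{P} F. Pediconi, \emph{A local version of the Myers--Steenrod theorem}, arXiv:1906.02988.
\bibitem{S} K.-T. Sturm, \emph{On the geometry of metric measure spaces II}, Acta Math. 196 (2006).
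\bibitem{T} T. Tao, \emph{Hilbert's Fifth Problem and Related Topics}, Grad. Stud. Math. 153, Amer. Math. Soc., 2014.
\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{Y} H. Yamabe, \emph{A generalization of a theorem of Gleason}, Ann. of Math. 58 (1953).
\end{thebibliography}

\end{document}
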